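# Memory–Query Tradeoffs for Correlation Clustering with Adaptive Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a memory–query tradeoff for correlation clustering that holds against all adaptive algorithms. To print a clustering with additive error $\varepsilon n^2$, an algorithm with $S$ bits of working memory needs
$$\Omega\left(\frac{n}{\varepsilon^2}+\frac{n}{S\,\varepsilon^4\log^2(1/\varepsilon)}\right)$$
queries, even if it may use pair, neighbor and degree queries. The earlier tradeoff, due to Garg, He and Papakonstantinou, applies only to algorithms that receive random pairs. Our first term also proves their conjecture on the general graph model. At $\varepsilon=n^{-1/2}$ we obtain the time–space bound $TS=\tilde\Omega(n^3)$, which extends to every constant-factor approximation of maximum correlation and of the top singular vector. An algorithm for the hard distribution matches the tradeoff up to logarithmic factors whenever $\varepsilon\ge n^{-1/4}$.

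## 1 Introduction

Correlation clustering [BBC04] asks for a partition of the vertices of a graph that minimizes the number of edges between clusters plus the number of non-edges inside clusters. A clustering with additive error $\varepsilon n^2$ can be found with $O(n/\varepsilon^2)$ adjacency-matrix queries [BCPV19]. The algorithm stores the answers to all of its queries. We ask how many more queries are needed when memory is scarce.

Garg, He and Papakonstantinou [GHP26] initiated the study of this question. For unbounded memory, they proved that $\Omega(n/\varepsilon^2)$ pair queries are necessary. When neighbor and degree queries are also allowed, they proved $\Omega(n/\varepsilon)$ and conjectured that the tight bound holds there too. For bounded memory, they proved a tradeoff for estimating the optimal cost in the random query model [RZ20, Din24], where the algorithm does not choose its queries. They give two reasons for this setting: a tradeoff for chosen queries would be a lower bound for general space-bounded machines, and a partition does not fit in small memory.

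We prove such a lower bound for general machines. As usual in space complexity, the input is read-only and the output is write-only. The length of the output is then no obstacle: for constant $\varepsilon$, logarithmic memory and $O(n)$ queries suffice [GGR98, BGK13].

### A query–space tradeoff for arbitrary queries

**Theorem 1 (Informal – restated as Theorem 4.1).** *Let $\varepsilon\ge n^{-1/2}$. A randomized algorithm with $S$ bits of memory that prints a clustering with additive error $\varepsilon n^2$ needs*
$$T=\Omega\left(\frac{n}{\varepsilon^2}+\frac{n}{S\,\varepsilon^4\log^2(1/\varepsilon)}\right)$$
*pair, neighbor and degree queries. The same holds for max cut and minimum bisection.*

The algorithm may be adaptive and non-uniform, may repeat queries, and may print the vertices in any order. The first term proves the conjecture of [GHP26]. The second shows that the optimal query complexity requires $\tilde\Omega(\varepsilon^{-2})$ bits of memory.

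For example, at $\varepsilon=n^{-1/4}$, polylogarithmic memory raises the query complexity from $\Theta(n^{3/2})$ to $\tilde\Omega(n^2)$. At $\varepsilon=n^{-1/2}$ it raises it to $\tilde\Omega(n^3)$, which amounts to reading the input about $n$ times.

### A cubic bound for constant-factor approximation

The *correlation* of a clustering is its number of agreements minus its number of disagreements [CW04].

**Theorem 2 (Informal – restated as Theorem 4.4).** *Printing a clustering whose correlation is within any constant factor of the maximum requires $TS=\Omega(n^3/\log^2 n)$. So does printing a constant-factor approximate top singular vector of an $n\times n$ sign matrix.*

The power method solves the second problem on every input with $T=\tilde O(n^2)$ and $S=\tilde O(n)$. Its time–space product is therefore optimal up to logarithmic factors, even among algorithms with random access to the matrix.

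### Matching algorithms

**Theorem 3 (Informal – restated as Theorems 5.1 and 5.3).**

*(a) On the hard distribution of Theorem 1, $\tilde O(n/\varepsilon^2+n/(S\varepsilon^4))$ queries suffice for all $\varepsilon\ge n^{-1/4}$ and $S\ge\mathrm{polylog}(n)$.*

*(b) On every graph, $O(n/\varepsilon^2)$ queries suffice if the algorithm has $O(\varepsilon^{-2}\log n)$ bits of memory, initialized with advice about the graph.*

Our lower bound tolerates such advice. In the model with advice, the memory needed for $O(n/\varepsilon^2)$ queries is thus $\tilde\Theta(\varepsilon^{-2})$ in the worst case.

We do not claim that the whole curve is tight for worst-case graphs. We also prove nothing about estimating the cost, so the random-query theorem of [GHP26] is incomparable with ours.

Both gaps are related to the open problem of proving polynomially superlinear branching program lower bounds for single-output functions [YZ23, GSV26]. For instance, a bound $T\ge n^{3+\Omega(1)}$ for polylogarithmic memory would give such a lower bound for computing one label of a canonical optimal clustering.

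**Related work.** Time–space tradeoffs for general machines are known for sorting [BC82, Bea91], matrix algebra [Abr91] and printing satisfying assignments [MW19], among other exact problems. We know of no earlier one for approximate clustering or cuts. Without a memory bound, recent work determines the vertex sample complexity of max cut [BK26], gives an $\Omega(\varepsilon^{-3})$ adaptive lower bound for its value [He26], and approximates top eigenvectors locally [MW26].

### 1.1 Our techniques

The hard input is a bipartite version of the planted partition used in [GHP26]. It is a sign matrix $A$ with $\mathbb E A_{ij}=\rho x_iz_j$, where $x,z$ are hidden sign vectors and $\rho=\Theta(\varepsilon)$. A good clustering reveals a set of rows on which $x$ is biased.

Following Borodin and Cook [BC82], we cut the computation into segments. Each segment makes about $\rho^{-4}$ queries and prints $k=O(S)$ rows. We must show that a segment prints a biased set with probability only $2^{-\Omega(k)}$.

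Counting information does not show this, because $\rho^{-4}$ queries can reveal about $\rho^{-2}$ bits on $x$, far more than $k$. Moreover, the algorithm chooses which rows to print after seeing the answers.

We show instead that every such segment is *stable*: negating any $k$ row labels barely changes the distribution of what it sees. To prove this, we give it those $k$ rows for free. They have the same distribution before and after the negation, since $z$ and $-z$ are equally likely. Afterwards, the two hypotheses differ only in a bias of about $\rho\sqrt k$ on each $z_j$. One further query is then worth only about $\rho^4k$ in log-likelihood.

Stability implies that no adaptively chosen set is biased. This step follows the idea that differential privacy prevents overfitting [DFH+15].

Finally, we turn the matrix into a graph by a 2-lift [BL06]. The lift is regular, and each neighbor query reads one matrix entry. So the general graph model is no stronger than the matrix model on these inputs.

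## 2 Preliminaries

We write $\|\cdot\|$ for the Euclidean and spectral norms. The vector $x^B$ is $x$ with the coordinates in $B$ negated. The notations $\tilde O$, $\tilde\Omega$ and $\tilde\Theta$ hide factors polylogarithmic in $n$.

**Concentration bounds.** We use two standard inequalities.

- *Hoeffding.* Let $\xi_i$ be independent signs and $X=\sum_i y_i(\xi_i-\mathbb E\xi_i)$. Then $\mathbb Ee^{uX}\le e^{u^2\|y\|^2/2}$, and $\Pr[|X|\ge u\|y\|]\le2e^{-u^2/2}$ for $u>0$.
- *Azuma–Hoeffding.* Suppose $|D_t|\le d$ and the mean of $D_t$ given the past is at most $\nu$. Then $\Pr[\sum_{t\le h}D_t>h\nu+u]\le e^{-u^2/(2hd^2)}$ for $u>0$.

**Problem definitions.** Let $G=(V,E)$ have $n$ vertices. The *cost* of a clustering $\mathcal C$ is its number of disagreements. Its *gain* is
$$\mathrm{gain}(\mathcal C)=|E|-\mathrm{cost}(\mathcal C),$$
which equals the number of edges inside clusters minus the number of non-edges inside clusters. Its correlation is $\binom n2-2\,\mathrm{cost}(\mathcal C)$.

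**The general graph model** [KKR04]. A query asks whether two vertices are adjacent, for the degree of a vertex, or for its $t$-th neighbor. Our bounds hold both for sorted adjacency lists and for uniformly shuffled ones.

**Algorithms with bounded memory.** A deterministic algorithm with $S$ bits of memory is a branching program with at most $2^S$ nodes, one of which is the start node. There are three kinds of nodes.

- A query node has one outgoing edge for each answer.
- An output node prints at most one item and has one outgoing edge.
- A sink halts.

The query complexity $T$ is the largest number of queries in a run. A randomized algorithm is a distribution over such programs, so its random bits are free and can be reread. An algorithm *with advice* may choose its start node as an arbitrary function of the input.

A clustering is printed as pairs (vertex, cluster name), with each vertex appearing once. In particular, $2^S\ge n$.

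A RAM with $S\ge\log n$ bits of workspace yields such a program with $O(S)$ bits. Adding a free clock, or allowing many outputs per step, increases $S$ by only $O(\log n)$ when $T\le n^3$.

## 3 Memory–query tradeoffs for a planted matrix

**Input distribution.** To sample from $\mu_{N,\rho}$, choose $x,z\in\{\pm1\}^N$ uniformly. Then choose the entries of $A\in\{\pm1\}^{N\times N}$ independently with $\mathbb E[A_{ij}\mid x,z]=\rho x_iz_j$. In this section, algorithms query entries of $A$.

For $I\subseteq[N]$, write $x(I)=\sum_{i\in I}x_i$. Throughout, $L=\ln(1/\rho)$.

**Theorem 3.1.** *For every $\alpha\in(0,1)$ there is $c>0$ with the following property. Let $N^{-1/2}\le\rho\le c$ and $1\le S\le c\rho^{-2}/L$. Consider a deterministic algorithm with $S$ bits of memory and $T$ queries, possibly with advice. Suppose that, with probability at least $2^{-3S}$ over $\mu_{N,\rho}$, it prints without repetition a set of rows $I$ with $|x(I)|\ge\alpha N$. Then*
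$$T\ge\frac{cN}{S\rho^4L^2}.$$

### 3.1 The main lemma and the proof of the theorem

**Lemma 3.2.** *Let $\eta\in(0,1)$, $\gamma=\eta^2/4$, $c_1=10^{-6}\gamma^2$ and $\rho\le1/3$. Let $h,k$ be positive integers with*
$$h\le c_1\rho^{-4}/L^2,\qquad k\le c_1\rho^{-2}/L.$$
*If a decision tree of depth at most $h$ outputs a set $K$ of at most $k$ rows, then*
$$\Pr_{\mu_{N,\rho}}\big[|x(K)|\ge\eta k\big]\le8e^{-\gamma k}.$$

*Proof of Theorem 3.1.* Set $\eta=\alpha/4$, $k=\lceil24S/\eta^2\rceil$ and $h=\lfloor c_1\rho^{-4}/L^2\rfloor$. For small enough $c$, Lemma 3.2 applies, $h\ge c_1\rho^{-4}/(2L^2)$, and $k\le\rho^{-2}\le N$.

For a node $g$, run the program from $g$ until it has made $h$ queries, has printed $k$ rows, or halts. Let $K_g$ be the set of rows printed. This set is computed by a decision tree of depth at most $h$. By a union bound, the probability that some node $g$ has $|x(K_g)|\ge\eta k$ is at most
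$$2^S\cdot8e^{-6S}<2^{-3S}.$$
Hence there is an outcome $(x,z,A)$ on which the algorithm succeeds and $|x(K_g)|<\eta k$ for every $g$.

Cut the run on this input into consecutive segments by the same stopping rule. At most $N$ rows are printed, so there are at most $T/h+N/k+1$ segments. The printed sets partition $I$, and therefore
$$\alpha N\le|x(I)|\le\frac{\alpha k}{4}\left(\frac Th+\frac Nk+1\right).$$
This gives $T/h\ge3N/k-1\ge2N/k$, which proves the theorem for small enough $c$. ∎

### 3.2 Proof of Lemma 3.2

We may assume that the tree never repeats a query.

We first shrink the matrix. Along each path, rename the $t$-th distinct row that is queried or output to $t$, and do the same for columns. The distribution $\mu_{N,\rho}$ is invariant under permutations of the rows and of the columns. So renaming preserves the probability of reaching any given leaf with any given labels on its output rows.

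We may therefore assume that the matrix is $m\times m$, where $m\le h+k\le\rho^{-4}=e^{4L}$. Note that $L\ge1$.

Let $P_x$ be the distribution of the leaf when the row labels are $x$, with $z$ and $A$ random. The following stability property is proved in Section 3.3.

**Lemma 3.3.** *For every $x$, every $B\subseteq[m]$ with $|B|\le k$, and every set $\mathcal E$ of leaves,*
$$P_x(\mathcal E)\le e^{\gamma k}P_{x^B}(\mathcal E)+2e^{-6kL}.$$

Call a pair $(x,\ell)$ of labels and a leaf *good* if
$$P_x(\ell)\le2e^{\gamma k}P_{x^B}(\ell)\qquad\text{for all }B\text{ with }|B|\le k.$$

Fix $x$ and $B$, and let $\mathcal E$ be the set of leaves that violate this inequality. Lemma 3.3 gives $P_x(\mathcal E)\le\frac12P_x(\mathcal E)+2e^{-6kL}$, so $P_x(\mathcal E)\le4e^{-6kL}$. There are at most $(m+1)^k\le e^{5kL}$ sets $B$. Hence the pair fails to be good with probability at most $4e^{-kL}\le4e^{-\gamma k}$.

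Now let $K_\ell$ be the output at leaf $\ell$, and define
$$\bar P_x(\ell)=2^{-|K_\ell|}\sum_{B\subseteq K_\ell}P_{x^B}(\ell).$$
This quantity does not depend on the coordinates of $x$ in $K_\ell$, and its mean over $x$ is $\Pr[\ell]$. A good pair satisfies $P_x(\ell)\le2e^{\gamma k}\bar P_x(\ell)$. Therefore
$$\begin{aligned}
\Pr\big[\text{good and }|x(K)|\ge\eta k\big]
&\le2e^{\gamma k}\sum_\ell\mathbb E_x\Big[\bar P_x(\ell)\,\mathbf 1\{|x(K_\ell)|\ge\eta k\}\Big]\\
&=2e^{\gamma k}\sum_\ell\Pr[\ell]\cdot\Pr_x\big[|x(K_\ell)|\ge\eta k\big]\\
&\le2e^{\gamma k}\cdot2e^{-\eta^2k/2}=4e^{-\gamma k}.
\end{aligned}$$
Here $x$ is uniform in the second line, and the last inequality is Hoeffding's. Adding the two bounds proves the lemma. ∎

### 3.3 Proof of Lemma 3.3

Consider the extended transcript that first lists all entries in the rows of $B$, and then lists the answers to the tree's queries outside these rows. It determines the leaf. Let $p$ and $p'$ be its distributions under the labels $x$ and $x^B$. It suffices to show that
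$$\Pr_p\big[\ln(p/p')>\gamma k\big]\le2e^{-6kL}.\tag{1}$$

**The likelihood ratio.** Let $\beta=\operatorname{artanh}\rho\le2\rho$. Then
$$\Pr[A_{ij}=a\mid x,z]=\frac{e^{\beta ax_iz_j}}{2\cosh\beta}.$$
For a column $j$, put $b_j=\sum_{i\in B}x_iA_{ij}$. Let $g_j$ be the sum of $x_iA_{ij}$ over the entries of that column queried so far outside $B$.

A prefix of the transcript occurs exactly when the entries it lists take their listed values. Suppose the prefix contains the rows of $B$ and lists $M$ entries in total. Averaging over $z$, its probabilities under $x$ and $x^B$ are
$$(2\cosh\beta)^{-M}\prod_j\cosh\big(\beta(g_j+b_j)\big)\qquad\text{and}\qquad(2\cosh\beta)^{-M}\prod_j\cosh\big(\beta(g_j-b_j)\big).\tag{2}$$
So the log-likelihood ratio is $\sum_j\lambda_j$, where
$$\lambda_j=\ln\cosh\big(\beta(g_j+b_j)\big)-\ln\cosh\big(\beta(g_j-b_j)\big).$$
Since $\cosh$ is even, every $\lambda_j$ is zero just after the rows of $B$ are revealed. Since $\ln\cosh$ is 1-Lipschitz, $|\lambda_j|\le2\beta|b_j|$ at all times.

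Let $\theta=10\sqrt{kL}$. Call column $j$ *heavy* if $|b_j|>\theta$, and *light* otherwise. All probabilities below are under $p$.

**Heavy columns.** The variables $b_j$ are independent. Given $z_j$, the variable $b_j$ is a sum of at most $k$ independent signs, and its mean has absolute value at most $\rho k\le\sqrt k$. Hence, for $u>0$,
$$\mathbb Ee^{u|b_j|}\le2e^{u\sqrt k+u^2k/2}.$$
Let $Y_j=|b_j|\,\mathbf 1\{|b_j|>\theta\}$ and $u=\sqrt{L/k}$. Then
$$\mathbb Ee^{uY_j}\le1+e^{-u\theta}\,\mathbb Ee^{2u|b_j|}\le1+2e^{-10L+2\sqrt L+2L}\le1+2e^{-6L}.$$
As $m\le e^{4L}$, we get $\mathbb Ee^{u\sum_jY_j}\le e$. By Markov's inequality, $\sum_jY_j\le7kL/u=7k\sqrt{kL}$ except with probability $e^{1-7kL}\le e^{-6kL}$. In that case, whatever the tree queries,
$$\sum_{j\text{ heavy}}\lambda_j\le28k\sqrt{\rho^2kL}\le28\sqrt{c_1}\,k\le\gamma k/3.$$

**Light columns.** Suppose the next query is $(i,j)$, with $i\notin B$ and $j$ light. By (2), the conditional means of its answer $a$ under $p$ and $p'$ are
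$$r=\rho x_i\tanh\big(\beta(g_j+b_j)\big),\qquad r'=\rho x_i\tanh\big(\beta(g_j-b_j)\big).$$
The query increases $\lambda_j$ by $D=\ln\frac{1+ar}{1+ar'}$. We have $|r|,|r'|\le1/3$ and
$$|r-r'|\le2\rho\beta\theta\le\Delta,\qquad\text{where }\Delta=40\rho^2\sqrt{kL}.$$
Thus $|D|\le2\Delta$. Using $\ln y\le y-1$, the conditional mean of $D$ is at most
$$\frac{(r-r')^2}{1-r'^2}\le2\Delta^2.$$

There are at most $h$ such increments, and $h\Delta^2\le1600c_1k/L$. In particular, $2h\Delta^2\le\gamma k/3$. The Azuma–Hoeffding inequality now gives
$$\Pr\Big[\sum_{j\text{ light}}\lambda_j>2\gamma k/3\Big]\le\exp\left(-\frac{\gamma^2k^2}{72h\Delta^2}\right)\le\exp\left(-\frac{\gamma^2kL}{115200\,c_1}\right)\le e^{-6kL}.$$

Together, the bounds for heavy and light columns prove (1). ∎

### 3.4 A bound for unlimited memory

**Lemma 3.4.** *Suppose a decision tree of depth at most $T$ outputs a list of at most $R$ sets of rows. The probability that some set $I$ in the list has $|x(I)|\ge\alpha N$ is at most*
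$$\sqrt{2R}\,\exp\left(\rho^2T/2-\alpha^2N/4\right).$$

*Proof.* Assume that no query is repeated. Let $Q$ be the distribution in which $A$ is uniform and independent of $(x,z)$. Under $Q$, the event has probability at most $2Re^{-\alpha^2N/2}$.

The likelihood ratio of $(x,z,\text{leaf})$ with respect to $Q$ is the product of $1+\rho A_{ij}x_iz_j$ over the queries. Under $Q$, each factor has conditional second moment $1+\rho^2$. So the ratio has second moment at most $e^{\rho^2T}$. The Cauchy–Schwarz inequality finishes the proof. ∎

## 4 Lower bounds in the general graph model

**Theorem 4.1 (Main theorem).** *There is a constant $\varepsilon_0>0$ such that the following holds whenever $4\mid n$ and $n^{-1/2}\le\varepsilon\le\varepsilon_0$. Consider a randomized algorithm in the general graph model with $S$ bits of memory and $T$ queries. If it prints a clustering with additive error at most $\varepsilon n^2$ with probability at least $1/100$, then*
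$$T=\Omega\left(\frac{n}{\varepsilon^2}+\frac{n}{S\,\varepsilon^4\log^2(1/\varepsilon)}\right).$$
*This holds even if success is required only on average over the distribution $\mathcal G_{n/4,\,200\varepsilon}$ defined below. For $S\le n/1000$, it also holds with advice. The same bound holds for minimum bisection, and for max cut on the complement graphs.*

### 4.1 Input distribution

Draw $(x,z,A)$ from $\mu_{N,\rho}$. Form a symmetric $2N\times2N$ matrix $\Sigma$ with zero diagonal by setting $\Sigma_{i,N+j}=A_{ij}$ for $i,j\in[N]$. The remaining entries above the diagonal are independent uniform signs.

The graph $G\sim\mathcal G_{N,\rho}$ has the $n=4N$ vertices $(i,a)\in[2N]\times\{\pm1\}$, and
$$(i,a)\text{ is adjacent to }(j,b)\iff\Sigma_{ij}=ab.$$
Let $\pi=(x,z)\in\{\pm1\}^{2N}$. The *planted clustering* $\mathcal C^*$ is the bisection formed by $\{(i,\pi_i):i\in[2N]\}$ and its complement.

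**Lemma 4.2.** *Every query to $G$ or to its complement can be answered by reading at most one entry of $\Sigma$.*

*Proof.* Pair queries are immediate, and $G$ is $(2N-1)$-regular. For every $j\ne i$, the vertex $(i,a)$ has exactly one neighbor with first coordinate $j$, namely $(j,a\Sigma_{ij})$.

Order each adjacency list by a permutation of these indices $j$ that is chosen independently of $\Sigma$. The identity gives sorted lists, and independent uniform permutations give shuffled lists. A neighbor query then specifies $j$, and its answer is determined by $\Sigma_{ij}$.

In the complement, the neighbors are the vertices $(j,-a\Sigma_{ij})$ and the vertex $(i,-a)$. The same argument applies. ∎

For a cluster $C$ and a sign $a$, let $I_{C,a}=\{i\in[N]:(i,a)\in C\}$. Define
$$\mathrm{bias}(\mathcal C)=\max_{C\in\mathcal C,\ a\in\{\pm1\}}|x(I_{C,a})|,\qquad\Xi=\Sigma-\mathbb E[\Sigma\mid x,z].$$

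**Lemma 4.3.** *With probability at least $1-e^{-N}$, we have $\|\Xi\|\le10\sqrt N$. In that case,*
$$\mathrm{gain}(\mathcal C^*)\ge2\rho N^2-20N^{3/2},$$
*and every clustering $\mathcal C$ satisfies*
$$\mathrm{gain}(\mathcal C)\le2\rho N\cdot\min\{N,\,2\,\mathrm{bias}(\mathcal C)\}+20N^{3/2}.$$

*Proof.* For a unit vector $u$, Hoeffding's inequality gives $\Pr[|u^\top\Xi u|\ge5\sqrt N]\le2e^{-25N/4}$. The unit sphere has a $1/4$-net of size at most $9^{2N}$, and $\|\Xi\|$ is at most twice the maximum of $|u^\top\Xi u|$ over this net. A union bound proves the first claim.

For a cluster $C$, let $\zeta^C_i=\sum_{a:(i,a)\in C}a\in\{0,\pm1\}$. For $i\ne j$, the quantity $ab\Sigma_{ij}$ is $+1$ if $(i,a)$ and $(j,b)$ are adjacent, and $-1$ otherwise. Hence
$$\mathrm{gain}(\mathcal C)=\tfrac12\sum_C(\zeta^C)^\top\Sigma\,\zeta^C-t,$$
where $t\ge0$ counts the indices $i$ whose two vertices share a cluster.

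Put $p_C=\sum_{i\le N}\zeta^C_ix_i$ and $q_C=\sum_{j\le N}\zeta^C_{N+j}z_j$. The mean of $\Sigma$ contributes $\rho\sum_Cp_Cq_C$ to the gain. The matrix $\Xi$ contributes at most $20N^{3/2}$ in absolute value, since $\sum_C\|\zeta^C\|^2\le4N$.

For $\mathcal C^*$, we have $t=0$ and $\sum_Cp_Cq_C=2N^2$. In general, $\sum_C|q_C|\le2N$ and $|p_C|\le N$. Also $p_C=x(I_{C,+1})-x(I_{C,-1})$, so $|p_C|\le2\,\mathrm{bias}(\mathcal C)$. ∎

### 4.2 Proof of the main theorem

Let $N=n/4$ and $\rho=200\varepsilon$. Since $n\ge\varepsilon_0^{-2}$, we may assume that $n$ is large.

**A correct output has large bias.** For each of the three problems, a correct output $\mathcal C$ satisfies
$$\mathrm{cost}(\mathcal C)\le\mathrm{cost}(\mathcal C^*)+2\varepsilon n^2.\tag{3}$$
This is immediate for correlation clustering. For a partition into two parts $C$ and $\bar C$, we have
$$\mathrm{cost}=\tbinom n2-|E|-|C||\bar C|+2\,\mathrm{cut}_G=\tbinom n2-|E|+|C||\bar C|-2\,\mathrm{cut}_{\bar G}.$$
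The first expression gives (3) for minimum bisection in $G$. The second gives (3) for max cut in the complement $\bar G$, because $|C||\bar C|$ is largest for bisections.

We have $2\varepsilon n^2=32\varepsilon N^2$ and $N^{3/2}\le2\varepsilon N^2$. On the event of Lemma 4.3, inequality (3) therefore implies
$$4\rho N\cdot\mathrm{bias}(\mathcal C)\ge2\rho N^2-40N^{3/2}-32\varepsilon N^2\ge\rho N^2.$$
Thus $\mathrm{bias}(\mathcal C)\ge N/4$ with probability at least $1/200$.

By averaging, fix the random bits of the algorithm, the orders of the lists, and the entries of $\Sigma$ outside $A$, so that this probability remains at least $1/200$. By Lemma 4.2, we obtain a deterministic program on the same nodes that makes at most $T$ queries to $A$.

**The first term.** The output determines at most $2n$ sets $I_{C,a}$. Lemma 3.4 with $\alpha=1/4$ gives
$$1/200\le2\sqrt n\,\exp(\rho^2T/2-N/64).$$
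Hence $T=\Omega(n/\varepsilon^2)$. With advice, a union bound over start nodes multiplies the right side by $2^S$. This is harmless when $S\le n/1000$.

**The second term.** Let $c$ be the constant of Theorem 3.1 for $\alpha=1/4$. If $S>c\rho^{-2}/L$, the first term dominates and we are done.

Otherwise, observe that at most $2^S$ cluster names appear in the program. So there are a fixed name and a fixed sign $a$ with the following property. With probability at least $2^{-S-1}/200\ge2^{-3S}$, the output is a clustering in which the cluster $C$ of that name has $|x(I_{C,a})|\ge N/4$.

Modify the output nodes to print the row $i\in[N]$ when they would assign this name to $(i,a)$, and to print nothing otherwise. Theorem 3.1 now gives $T\ge cN/(S\rho^4L^2)$. ∎

### 4.3 Constant-factor approximation

**Theorem 4.4.** *Fix $\kappa\in(0,1)$. Each of the following tasks, solved with probability at least $1/100$, requires $TS=\Omega_\kappa(n^3/\log^2n)$.*

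1. *Given a graph on $n$ vertices in the general graph model, with $4\mid n$, print a clustering with at least $\kappa$ times the maximum correlation.*
2. *Given entry queries to $A\in\{\pm1\}^{n\times n}$, print in any order the pairs $(i,u_i)$ of a nonzero vector $u$ with $\|A^\top u\|\ge\kappa\|A\|\|u\|$.*

*Proof.* Take $N=n/4$ for the first task and $N=n$ for the second. Let $\rho=50/(\kappa\sqrt N)$, and consider inputs on which the event of Lemma 4.3 holds.

For the first task, the correlation in $G$ equals $2N+2\,\mathrm{gain}$. A correct output therefore has gain at least $\kappa\,\mathrm{gain}(\mathcal C^*)-N$. Lemma 4.3 gives
$$4\rho N\cdot\mathrm{bias}(\mathcal C)\ge2\kappa\rho N^2-41N^{3/2}\ge\kappa\rho N^2.$$
So $\mathrm{bias}(\mathcal C)\ge\kappa N/4$.

For the second task, normalize $u$ to have unit length. Since $\|A-\rho xz^\top\|\le10\sqrt N$, we have
$$\rho\sqrt N\,|\langle u,x\rangle|+10\sqrt N\ge\kappa\big(\rho N-10\sqrt N\big).$$
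Hence $|\langle u,x\rangle|\ge\kappa\sqrt N/2$. Now write
$$\langle u,x\rangle=\int_0^\infty\big(x(\{i:u_i>t\})-x(\{i:u_i<-t\})\big)\,dt.$$
The integrand has absolute value at most $t^{-2}$. So the range $t>4/(\kappa\sqrt N)$ contributes at most $\kappa\sqrt N/4$ in absolute value. It follows that one of these level sets $I$ has $|x(I)|\ge\kappa^2N/32$.

There are at most $2N$ nonempty level sets. Each is selected by one of at most $2^{S+1}$ fixed rules, which compare the printed value with a value appearing in the program.

In both cases, we finish as in Section 4.2, with $\alpha=\kappa/4$ and $\alpha=\kappa^2/32$ respectively. If $S\le c\rho^{-2}/L$, Theorem 3.1 gives the claim. Otherwise $S=\Omega_\kappa(n/\log n)$, and Lemma 3.4 gives $T=\Omega_\kappa(n^2)$. ∎

## 5 Upper bounds

### 5.1 A matching algorithm for the hard distribution

The algorithm is a subsampled power iteration in the style of Feldman, Perkins and Vempala [FPV15], run on small batches of rows.

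**Theorem 5.1.** *There is a constant $C_0$ such that the following holds. Let $s$ be an integer with $16\le s\le\rho^{-2}\ln N$ and $sN\ge C_0\rho^{-4}\ln^3N$. There is an algorithm with $O(s\log^2N)$ bits of memory and*
$$O\left(\frac{N\log^2N}{s\rho^4}\right)$$
*pair queries that, on $G\sim\mathcal G_{N,\rho}$, prints $\mathcal C^*$ with probability $1-O(1/N)$.*

By Lemma 4.3, $\mathcal C^*$ has additive error at most $5n^{3/2}$ with high probability. Taking $\rho=200\varepsilon$ and the largest allowed $s$ that fits in memory gives Theorem 3(a).

Fix $x$ and $z$, and let $\Lambda=20\ln N$. For a vector $y$ indexed by rows, define $\Gamma(y)=\langle y,x\rangle^2/\|y\|^2$. For a vector indexed by columns, use $z$ in place of $x$.

**Lemma 5.2.** *Let $y$ be a fixed vector with $\langle y,x\rangle>0$. Let $W$ be a set of $w$ columns, and put $y'_j=\sum_iA_{ij}y_i$ for $j\in W$. With probability $1-O(N^{-9})$, both of the following hold.*

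*(a) If $\rho^2w\,\Gamma(y)\ge4\Lambda$, then $\langle y',z\rangle>0$ and $\Gamma(y')\ge\frac w{16}\min\{1,\rho^2\Gamma(y)/\Lambda\}$.*

*(b) If $\rho^2\Gamma(y)>\Lambda$, then $\operatorname{sign}(y'_j)=z_j$ for all $j\in W$.*

*The same holds with rows and columns exchanged.*

*Proof.* By Hoeffding's inequality, with the stated probability,
$$|y'_j-\rho z_j\langle y,x\rangle|\le\sqrt\Lambda\,\|y\|\quad\text{for all }j\in W,\qquad|\langle y',z\rangle-\rho w\langle y,x\rangle|\le\sqrt{\Lambda w}\,\|y\|.$$
The first bound gives (b). It also gives $\|y'\|^2\le2w(\rho^2\Gamma(y)+\Lambda)\|y\|^2$. Under the hypothesis of (a), the second bound gives $\langle y',z\rangle\ge\rho w\langle y,x\rangle/2$. Combining these two estimates proves (a). ∎

*Proof of Theorem 5.1.* Let $w=\lceil2^{10}\Lambda^2/(s\rho^4)\rceil$ and $R=\lceil\log_4s\rceil$. Then $w\ge2^{10}\Lambda/\rho^2\ge s$, and $(R+1)w\le N$ if $C_0$ is large.

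**One step.** A step takes a vector $y$ on a set $U$ of $s$ rows, a set $W$ of $w$ columns, and a set $U'$ of at most $s$ rows disjoint from $U$. It computes
$$y''_i=\sum_{j\in W}A_{ij}y'_j\quad(i\in U'),\qquad\text{where }y'_j=\sum_{i\in U}A_{ij}y_i.$$
It handles one column at a time, so it never stores the whole of $y'$. It uses $O(s)$ counters and at most $2sw$ queries.

Suppose that $y$ is independent of the entries read in the step, that $\langle y,x\rangle>0$, and that $\Gamma(y)\ge1$. Since $\Gamma(y)\le s\le\Lambda/\rho^2$, Lemma 5.2(a) gives
$$\Gamma(y')\ge\frac{64\Lambda\,\Gamma(y)}{s\rho^2}.$$
The entries in $U'\times W$ are independent of $y'$, so we may apply the lemma again. It yields two conclusions.

- If $|U'|=s$, then $\langle y'',x\rangle>0$ and $\Gamma(y'')\ge\min\{s/16,\,4\Gamma(y)\}$.
- If $\Gamma(y)\ge s/16$, then $\operatorname{sign}(y''_i)=x_i$ for all $i\in U'$.

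**Building a seed.** Fix disjoint intervals of rows $U_0,\dots,U_R$, each of size $s$. Fix disjoint intervals of columns $W_1,\dots,W_{R+1}$, each of size $w$. Start with the indicator vector of one row in $U_0$. We may assume that its label is $+1$, because negating both $x$ and $z$ changes nothing.

For $t=1,\dots,R$, take a step from $U_{t-1}$ through $W_t$ to $U_t$. Each step reads fresh entries. The result is a seed $y$ on $U_R$ with $\Gamma(y)\ge s/16$.

**Labeling the rows.** Steps from the seed through $W_{R+1}$ label all rows outside $U_R$, in batches of $s$. One more step labels $U_R$, using the recovered vector $x|_{U_0}$ as the seed. This vector does not depend on $A$, so the analysis above applies to it.

**Labeling the columns.** While printing the row labels, accumulate $\sum_ix_iA_{ij}$ for $s$ fixed columns $j$. This takes $Ns$ queries. By Lemma 5.2(b), the signs of these sums are the labels of those columns. Using them as a seed, the transposed procedure labels all other columns.

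Whenever a label $\pi_i$ is found, print both vertices $(i,a)$, with cluster names $a\pi_i$.

There are $O(N/s)$ steps, so the total number of queries is $O(Nw)$. All counters hold integers of $O(\log^2N)$ bits. A union bound over the applications of Lemma 5.2 completes the proof. ∎

### 5.2 The memory threshold for all graphs

The next proof adapts the phased greedy algorithm of [GGR98] and the martingale analysis of [MS08, Yar14].

**Theorem 5.3.** *For $n^{-1/2}\le\varepsilon\le1/7$, there is a deterministic algorithm with advice that, on every graph, prints a clustering with additive error at most $\varepsilon n^2$. It uses $O(\varepsilon^{-2}\log n)$ bits of memory and $O(n/\varepsilon^2)$ pair queries.*

*Proof.* Let $r=\lceil6/\varepsilon\rceil\le n$. Split $V$ into nonempty intervals $V_1,\dots,V_r$ of size at most $2n/r$. Let $f:V\to[n]$ describe an optimal clustering. Put $\chi_{uv}=1$ for edges and $\chi_{uv}=-1$ for non-edges.

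For each $j$, draw two independent lists $U_j$ and $U_j^*$ of $r$ uniform samples from $V_j$. Define labels $g$ on $V_1,V_2,\dots$ in order. For $v\in V_t$, let $g(v)$ be the first index of a largest coordinate of
$$\hat\sigma_v=\sum_{j<t}\frac{|V_j|}r\sum_{u\in U_j}\chi_{uv}\,e_{g(u)}+\sum_{j>t}\frac{|V_j|}r\sum_{u\in U_j^*}\chi_{uv}\,e_{f(u)},$$
where $e_1,\dots,e_n$ are the standard basis vectors. Let $\sigma_v$ be the same expression with each rescaled sample sum replaced by the full sum over $V_j$.

Expose the starred lists first, and then $U_1,U_2,\dots$. The labels $g$ on $V_j$ are determined before $U_j$ is exposed. So $\hat\sigma_v-\sigma_v$ is a sum of at most $r^2$ martingale differences, each with second moment at most $(2n/r^2)^2$. Therefore $\mathbb E\|\hat\sigma_v-\sigma_v\|\le2n/r$, and
$$\mathbb E\big[\sigma_v(f(v))-\sigma_v(g(v))\big]\le4n/r.$$

Now change the labels from $f$ to $g$ one interval at a time. When $V_t$ changes, the pairs with exactly one endpoint in $V_t$ lose a total gain of $\sum_{v\in V_t}\big(\sigma_v(f(v))-\sigma_v(g(v))\big)$. The pairs inside $V_t$ lose at most $2n^2/r^2$. The expected total loss is thus at most $6n^2/r\le\varepsilon n^2$.

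Fix lists that achieve this bound. The advice consists of the $2r^2$ sampled vertices and their labels. Each $g(v)$ is then computed with at most $r^2$ queries and $O(r^2\log n)$ bits of memory. ∎
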